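\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Complete Asymptotics for the Porous Medium Equation]{Complete Asymptotics and Analyticity for Solutions of the Porous Medium Equation on Manifolds with Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold with conical singularities, solutions of the porous medium equation with rough initial values of positive mean become strictly positive in finite time. We show that from then on they have a complete asymptotic expansion at each tip. All coefficients and remainders are real analytic in time and tend to their equilibrium values exponentially fast. At straight tips of surfaces, and at straight tips over space forms of curvature at least one, the expansion is a convergent series without logarithms. In every dimension greater than two there are straight tips at which the nonlinearity creates logarithms.
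\end{abstract}
\maketitle

\section{Introduction}

For $m>0$ we consider the porous medium equation (PME)
\begin{equation}\label{pme}
u'(t)-\Delta(u^m(t))=0,\quad t>0,\qquad u(0)=u_0,
\end{equation}
where $u^m$ stands for $|u|^{m-1}u$. Throughout we write $w=u^m$ and $u=\beta(w)$.

The underlying space is a compact connected manifold $\B$ with boundary, of dimension $n+1\ge2$. Its interior $\B^\circ$ carries a metric $g$ with
$$
g=dx^2+x^2h(x)\quad\text{on a collar }[0,2)\times\partial\B,
$$
where $h(x)$ is a family of metrics on $\partial\B$, smooth up to $x=0$. The length of the collar is a normalization, achieved by scaling. Each component $Y$ of $\partial\B$ represents a conical tip. The tip is called \emph{straight} if $h$ does not depend on $x$ on $[0,2)\times Y$, and \emph{warped} otherwise.

Fix a tip $Y$. Let $0=\lambda_0>\lambda_1>\ldots$ be the distinct eigenvalues of the Laplacian $\Delta_Y$ of $(Y,h(0))$, with eigenspaces $E_j$ and orthogonal projections $\Pi_j$, and put
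\begin{equation}\label{mu}
\mu_j=-\frac{n-1}2+\sqrt{\Big(\frac{n-1}2\Big)^2-\lambda_j}.
\end{equation}
Let $\overline\varepsilon$ be the minimum of $\mu_1$ over all tips. Roidos and Schrohe \cite[Theorem 1.1]{RS18} solved \eqref{pme} for all times in the Mellin-Sobolev spaces $\cH^{s,\gamma}_p(\B)$ with
\begin{equation}\label{gamma}
\frac{n-3}2<\gamma<\frac{n-3}2+\min\{\overline\varepsilon,2\},
\end{equation}
for strictly positive $u_0$ in a suitable trace space. They proved that
\begin{equation}\label{old}
u\in C((0,T];\cH^{s,\gamma+2}_p(\B)\oplus\mathcal E_0)\cap C^k((0,T];\cH_p^{s,\gamma-2(k-1)}(\B)),\quad k\ge1,
\end{equation}
where $\mathcal E_0$ accounts for the constants at the tips. This identifies the first term of the asymptotics, and each time derivative costs two units of weight. In \cite{RS25} they determined, for short time, the terms of order less than $x^2$.

Here we determine the asymptotics to all orders, for rough data and up to $t=\infty$, and we replace smoothness in time by analyticity with no loss of weight. For a class of tips that includes all straight tips of surfaces, we show that the expansion converges to the solution.

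We need some notation. Let $\Lambda_0$ be the set of all finite sums of the numbers $0,2,\mu_1,\mu_2,\ldots$, with repetitions allowed, and let
$$
\Lambda=\Lambda_0\ \text{ at a straight tip},\qquad \Lambda=\{0\}\cup\big((\Lambda_0\setminus\{0\})+\N_0\big)\ \text{ at a warped tip}.
$$
The set $\Lambda$ is closed under addition and has finitely many points in each bounded interval. For $b\ge0$ let $\cA^b$ be the Fr\'echet space of smooth functions $f$ on $(0,1]\times Y$ for which $x^{-b}(x\partial_x)^iDf$ is bounded for all $i\in\N_0$ and all differential operators $D$ on $Y$. For $b\in(0,\infty)\setminus\Lambda$ let $\cP^b$ consist of the functions
\begin{equation}\label{exp}
f=\sum_{a\in\Lambda,\ a<b}\ \sum_{l\in\N_0,\ l\le a}x^a(\log x)^lf_{a,l}(y)+R
\end{equation}
with $f_{a,l}\in C^\infty(Y)$, $f_{0,0}$ constant and $R\in\cA^b$. The decomposition is unique, and we give $\cP^b$ the direct sum topology. Finally, $\cP(\B)$ is the Fr\'echet space of all $f\in C^\infty(\B^\circ)$ which belong to every $\cP^b$ at every tip.

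By the solution of \eqref{pme} we mean the one given by the $L^1$-contraction semigroup of Proposition \ref{weak}; for bounded data it is the unique weak solution. We denote by $\bar u$ the mean value of $u_0$ and by $\nu_1$ the least positive eigenvalue of the Friedrichs extension of $-\Delta$.

\begin{theorem}\label{T1}
Let $m>0$, $1\le p<\infty$ and $p>(n+1)(1-m)/2$. Let $u$ be the solution of \eqref{pme} for a real-valued $u_0\in L^p(\B)$ with $\bar u>0$. Then:

{\rm (a)} $u(t)$ is bounded for each $t>0$, and
$$
T_*=\inf\{t>0\,|\,\operatorname{ess\,inf}u(t)>0\}
$$
is finite. We have $T_*=0$ if $\operatorname{ess\,inf}u_0>0$, and also if $m\le1$ and $u_0\ge0$. If $m>1$ and $u_0\ge0$, then $T_*\le C\bar u^{1-m}$, where $C$ depends only on $(\B,g)$ and $m$.

{\rm (b)} Both $u$ and $w$ extend to holomorphic $\cP(\B)$-valued functions on a complex neighborhood of $(T_*,\infty)$. In particular, at each tip
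$$
u(t,x,y)\sim\sum_{a\in\Lambda}\sum_{l\le a}x^a(\log x)^lu_{a,l}(t,y),\qquad t>T_*.
$$
The coefficients and remainders are real analytic in $t$, and the expansion may be differentiated arbitrarily often in all variables.

{\rm (c)} For every continuous seminorm $|\cdot|$ on $\cP(\B)$ and every $k\in\N_0$,
$$
|\partial_t^k(u(t)-\bar u)|=O(e^{-\omega t})\quad\text{as }t\to\infty,\qquad\omega=m\bar u^{m-1}\nu_1.
$$
\end{theorem}

\begin{theorem}[Convergence]\label{T2}
In the situation of Theorem \ref{T1}, let $Y$ be a straight tip. Assume that $n=1$, or that $Y$ has constant sectional curvature $\ge1$. Then no logarithms occur at $Y$, and for every $t_0>T_*$ there are $x_0,\delta>0$ such that
$$
u(t,x,y)=\sum_{a\in\Lambda}x^au_{a,0}(t,y),\qquad 0<x\le x_0,\quad y\in Y,\quad t\in\C,\ |t-t_0|\le\delta,
$$
with absolute and uniform convergence.

If $n=1$, write $h=\mu_1^{-2}d\theta^2$, $\theta\in\R/2\pi\mathbb Z$, and $\zeta=x^{\mu_1}e^{i\theta}$. Then near the tip $u$ is given by a convergent power series in $t-t_0$, $\zeta$, $\bar\zeta$ and $x^2$.
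\end{theorem}

\begin{theorem}[Sharpness]\label{T3}
Say that the term $x^a(\log x)^l$ \emph{occurs} at a tip if, for some bounded $u_0$ with positive infimum, $w_{a,l}(t)\ne0$ for all $t$ outside a discrete subset of $(0,\infty)$.

{\rm (a)} At every straight tip, $x^2$ and all the $x^{\mu_j}$ occur.

{\rm (b)} For every $n\ge2$ there is a closed connected Riemannian $n$-manifold $Y$ such that, for all $m\ne1$, the term $x^{2\mu_1+2}\log x$ occurs at every straight tip with cross-section $Y$.
\end{theorem}

\begin{remark}
(a) The solutions of \cite{RS18} lie between two positive constants and belong to $L^2(0,T;H^1)$. Hence they are weak solutions, and Theorem \ref{T1} applies to them with $T_*=0$. The least positive element of $\Lambda$ is $\min\{\mu_1,2\}$, so $\cP(\B)\hookrightarrow\cH^{s,\gamma+2}_p(\B)\oplus\mathcal E_0$ under \eqref{gamma}. Thus \eqref{old} improves to
$$
u\in C^\omega((0,\infty);\cH^{s,\gamma+2}_p(\B)\oplus\mathcal E_0),\qquad s\in\R,\quad 1<p<\infty.
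$$
By Theorem \ref{T3}(a), the upper bound in \eqref{gamma} is optimal for straight tips.

(b) At a straight tip the coefficients obey the recursion \eqref{rec} below. For instance, for $b<2+\min\{\mu_1,2\}$ it gives, with $c_j(t,\cdot)\in E_j$,
$$
w=w_{0,0}(t)+\frac{\partial_tu_{0,0}(t)}{2(n+1)}\,x^2+\sum_{0<\mu_j<b}x^{\mu_j}c_j(t,y)+O(x^b).
$$

(c) The case $\bar u<0$ follows by a change of sign. We make no smoothness claim for $\bar u=0$ or for $t\le T_*$; for $m>1$ free boundaries can be present at such times, see \cite{Va}. We do not know whether the expansion converges at an arbitrary straight tip.
\end{remark}

\subsubsection*{Outline of the paper}
Section 2 provides the linear theory and the weak solutions. In Section 3 we prove that a solution which is holomorphic in time with values in $L^\infty$ is automatically holomorphic with values in $\cP(\B)$. Section 4 establishes boundedness, uniform convergence and holomorphy in $L^\infty$. The three theorems are proved in Sections 5, 6 and 7.

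\subsubsection*{Related work}
The short time theory goes back to \cite{RS16}. The closest result to Theorem \ref{T1}(b) is the one in \cite{RS25} described above, which also allows forcing terms. Roidos \cite{Ro} obtained, locally in time, expansions up to an additional error that is small in norm. Global solutions for rough data were constructed by Shao \cite{Sh}, who also proved exponential stability of equilibria, and by Roidos and Shao \cite{RSh} for the fractional equation. For Neumann problems in Euclidean domains, bounds like those behind Theorem \ref{T1}(a) are known, see \cite{AR,GM}, and our proof of that part uses standard methods.

For the Ricci flow on conical surfaces, complete expansions are due to Mazzeo, Rubinstein and Sesum \cite{MRS} and to Yin \cite{Yi}. Yin showed that only the monomials of Theorem \ref{T2} appear there, in the sense of an asymptotic series. Logarithms produced by a nonlinearity appear in \cite{YZ} for a complex Monge-Amp\`ere equation. Section 3 follows the usual scheme of inverting the model operator order by order, cf.\ \cite{Ma}. We also use Angenent's parameter trick \cite{An}, the homogeneity argument of B\'enilan and Crandall \cite{BC}, and Nagumo's weighted norms \cite{Na}.

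\section{Preliminary Results}

\subsection{The Laplacian and maximal regularity}
Integrals and the norms $\|\cdot\|_r$ of $L^r=L^r(\B)$ refer to the Riemannian measure. Let $H^1$ be the space of $f\in L^2$ with $\nabla f\in L^2$ on $\B^\circ$. Since $\dim\B\ge2$, there are $\chi_k\in C_c^\infty(\B^\circ)$ with $0\le\chi_k\le1$, $\chi_k\to1$ pointwise and $\|\nabla\chi_k\|_2\to0$. Together with truncation, this shows that $C_c^\infty(\B^\circ)$ is dense in $H^1$. So $\int|\nabla f|^2$ is a regular, strongly local Dirichlet form on the metric completion of $\B^\circ$. Its generator is the Friedrichs Laplacian.

Balls $B(z,r)$ with $r\le\operatorname{diam}\B$ have volume comparable to $r^{n+1}$, and
$$
\inf_{c\in\R}\int_{B(z,r)}|f-c|^2\le Cr^2\int_{B(z,Cr)}|\nabla f|^2 .
$$
To see this we may pass to an equivalent metric with straight tips. If $r$ is small compared with the distance from $z$ to the tips, the ball is uniformly bi-Lipschitz to a Euclidean one. Every other small ball lies in a ball of comparable radius around a tip. There we apply the Euclidean Poincar\'e inequality for radial functions to $\Pi_0f$, and the spectral gap of $Y$ to $(1-\Pi_0)f$. Large balls are treated by a finite covering, as $\B$ is connected.

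These two properties have the following known consequences.

\begin{itemize}
\item[(P1)] If $\kappa>1$ and $(n-1)\kappa<n+1$, then $\|f\|_{2\kappa}\le C\|\nabla f\|_2$ for all $f\in H^1$ of mean zero \cite[Theorem 5.1]{HK}. The same inequality follows for all $f\in H^1$ that vanish on a set of at least half the volume of $\B$.
\item[(P2)] Let $\alpha(t,z)$ be measurable and lie between two positive constants. Weak solutions of $f'=\operatorname{div}(\alpha\nabla f)$ on an open time interval are H\"older continuous on the completion of $\B^\circ$, locally in time, and nonnegative ones satisfy the parabolic Harnack inequality \cite{St,LS}.
\end{itemize}

By (P1) and the local Rellich theorem, $\Delta$ has discrete spectrum. Taking $\kappa=(n+2)/n$ in (P1), we also obtain from \cite[Section 2.4]{Da} that
\begin{equation}\label{ultra}
\|e^{t\Delta}\|_{\mathcal L(L^r,L^\infty)}\le Ct^{-(n+2)/(2r)},\qquad 0<t\le1,\quad r\ge2 .
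\end{equation}
For $2\le r<\infty$ and a bounded interval $I$ put
\begin{gather*}
X_r=\{f\in H^1\cap L^r\,|\,\Delta f\in L^r\},\qquad Z_r=(X_r,L^r)_{\frac1r,r},\\
\E_r(I)=W^{1,r}(I;L^r)\cap L^r(I;X_r)\hookrightarrow C(\overline I;Z_r);
\end{gather*}
the embedding is \cite[Theorem III.4.10.2]{Am}. We fix $q=n+3$ and write $Z=Z_q$. Since $(n+2)/(2q)<1/2<1-1/q$, estimate \eqref{ultra} gives
$$
Z\hookrightarrow(1-\Delta)^{-1/2}L^q\hookrightarrow L^\infty .
$$

\begin{lemma}\label{MR}
Let $2\le r<\infty$ and let $\alpha\in C([0,T];L^\infty)$ be real with $\alpha\ge c>0$. Then $f\mapsto(f'-\alpha\Delta f,f(0))$ is an isomorphism from $\E_r(0,T)$ onto $L^r(0,T;L^r)\times Z_r$.
\end{lemma}

\begin{proof}
Fix $t$ and multiply the Riemannian measure by $\alpha(t)^{-1}$. With respect to the new measure, the form $\int|\nabla f|^2$ has the generator $\alpha(t)\Delta$. The semigroup is therefore symmetric and Markovian, and its generator in $L^r$ has domain $X_r$. By Lamberton's theorem \cite{La}, the generator of such a semigroup has maximal $L^r$-regularity in $L^r$. By \cite[Theorem 2.7]{ACFP}, the non-autonomous problem has maximal regularity whenever the family of operators is continuous in $\mathcal L(X_r,L^r)$ and each member has maximal regularity.
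\end{proof}

\subsection{Weak solutions of the PME}
A \emph{weak solution} of \eqref{pme} on $[0,T]$ is a bounded function $u\in C([0,T];L^1)$ with $u(0)=u_0$, $w\in L^2(0,T;H^1)$ and $u'=\Delta w$ in $L^2(0,T;(H^1)')$. The following construction is classical, cf.\ \cite{Va}.

\begin{proposition}\label{weak}
There is a unique semigroup $S(t)$ of contractions on $L^1$ such that, for bounded $u_0$, $u(t)=S(t)u_0$ is the unique weak solution on every $[0,T]$. It preserves order and mean values, fixes constants, is odd, and satisfies
\begin{equation}\label{scale}
S(t)(\lambda u_0)=\lambda S(\lambda^{m-1}t)u_0,\qquad\lambda>0 .
\end{equation}
For bounded $u_0$ we have moreover:

{\rm (a)} Let $\Theta:\R\to\R$ be locally Lipschitz and piecewise $C^1$, let $\Psi'=(\Theta')^2$ and $J'(r)=\Psi(r^m)$. Then, for $0\le t_1\le t_2$,
\begin{equation}\label{energy}
\int J(u(t_2))+\int_{t_1}^{t_2}\|\nabla\Theta(w)\|_2^2\,dt\le\int J(u(t_1)).
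\end{equation}

{\rm (b)} If $u_0\ge c>0$, then $w\in\E_2(\tau,T)$ for all $0<\tau<T$.
\end{proposition}

\begin{proof}
Testing the difference of two weak solutions with $\phi(t)=\int_t^T(w_1-w_2)$ gives $\iint(u_1-u_2)(w_1-w_2)+\frac12\|\nabla\phi(0)\|_2^2=0$. This proves uniqueness.

For $f\in L^\infty$ and $\tau>0$ minimize
$$
\int\Big(\frac\tau2|\nabla v|^2+\frac m{m+1}|v|^{1+1/m}-fv\Big),\qquad v\in H^1\cap L^{1+1/m}.
$$
Truncation at $\pm\|f\|_\infty^m$ does not increase this functional. So there is a solution $v\in H^1$ of $\beta(v)-\tau\Delta v=f$ with $\|\beta(v)\|_\infty\le\|f\|_\infty$. Test the difference of two such equations with $\min\{(v_1-v_2)_+/\varepsilon,1\}$ and let $\varepsilon\to0$. This yields $\int(\beta(v_1)-\beta(v_2))_+\le\int(f_1-f_2)_+$.

Consider the operator $\beta(v)\mapsto-\Delta v$, defined for $v\in H^1$ with $v,\Delta v\in L^\infty$. We have shown that its closure in $L^1$ is m-accretive, with resolvents that preserve order; they clearly preserve mean values. Its domain contains $\beta(C_c^\infty(\B^\circ))$ and is thus dense. By the Crandall-Liggett theorem \cite{CL}, the step functions given by the scheme
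$$
u_k-\tau\Delta w_k=u_{k-1},\qquad w_k=u_k^m,
$$
converge in $L^1$ as $\tau\to0$, locally uniformly in time, and the limits define a strongly continuous contraction semigroup.

Let $u_0$ be bounded. Testing the scheme with $\Psi(w_k)$ and using the convexity of $J$, we find
$$
\int J(u_k)+\tau\|\nabla\Theta(w_k)\|_2^2\le\int J(u_{k-1}).
$$
For $\Theta(r)=r$ this bounds the gradients in $L^2$, so the limit is a weak solution. Lower semicontinuity and the semigroup property give (a). The statements on constants, oddness and scaling follow from uniqueness and density.

For (b) we may restart at an arbitrarily small time and assume $w_0\in H^1$. Testing with $w_k-w_{k-1}$ gives
$$
\frac1\tau\sum_k\int(u_k-u_{k-1})(w_k-w_{k-1})\le\frac12\|\nabla w_0\|_2^2 .
$$
Since $c\le u_k\le\|u_0\|_\infty$, both $w'$ and $\Delta w=u'$ belong to $L^2(0,T;L^2)$.
\end{proof}

\section{Asymptotics for Holomorphic Families of Solutions}\label{S3}

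At a tip $Y$ we have
\begin{equation}\label{model}
x^2\Delta=L+xQ,\qquad L=(x\partial_x)^2+(n-1)x\partial_x+\Delta_Y,
\end{equation}
where
$$
Q=\frac{\partial_x\det h}{2\det h}\,x\partial_x+\frac{\Delta_{h(x)}-\Delta_{h(0)}}x .
$$
As an operator in $x\partial_x$ and $\partial_y$, $Q$ has coefficients that are smooth up to $x=0$. It annihilates constants, and it vanishes at a straight tip. With $M=\sum\mu_j\Pi_j$ we can factor
$$
L=(x\partial_x-M)(x\partial_x+M+n-1).
$$
We give $H^s(Y)$ the norm $\|\varphi\|=\|(1-\Delta_Y)^{s/2}\varphi\|_{L^2(Y)}$, or a constant multiple of it, and write $\|f\|_{(b)}=\sup_{0<x\le1}x^{-b}\|f(x)\|$.

\begin{lemma}\label{green}
{\rm (a)} If $v\in\cA^0$ and $Lv=0$, then $v(x)=x^Mv(1)$.

{\rm (b)} Let $b>0$ and $\delta=\min_j|b-\mu_j|>0$. There is a continuous linear map $\cG_b:\cA^b\to\cA^b$ with $L\cG_b=1$ such that, for every $s$,
$$
\|\cG_bf\|_{(b)}\le\frac2{b\delta}\|f\|_{(b)} .
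$$
\end{lemma}

\begin{proof}
On $E_j$ the equation $Lv=0$ has the solutions $x^{\mu_j}$ and $x^{1-n-\mu_j}$, the latter replaced by $\log x$ if $n=1$ and $j=0$. Only the first is bounded. This proves (a).

For (b) let $\Pi=\sum_{\mu_j<b}\Pi_j$ and define
\begin{align*}
f_1(x)&=\int_0^x(\xi/x)^{M+n-1}f(\xi)\,\frac{d\xi}\xi,\\
\cG_bf(x)&=\int_0^x(x/\xi)^M\Pi f_1(\xi)\,\frac{d\xi}\xi-\int_x^1(x/\xi)^M(1-\Pi)f_1(\xi)\,\frac{d\xi}\xi .
\end{align*}
The three kernels have operator norms at most $1$, $(x/\xi)^{b-\delta}$ and $(x/\xi)^{b+\delta}$, which gives the estimate. We have $x\partial_xf_1=f-(M+n-1)f_1$ and $x\partial_x\cG_bf=M\cG_bf+f_1$. These identities show that $L\cG_bf=f$. Since $s$ is arbitrary, they also bound all derivatives.
\end{proof}

If $\varphi(z)$ is a polynomial with coefficients in $C^\infty(Y)$, then
$$
L(x^a\varphi(\log x))=x^a(D_a\varphi)(\log x),\qquad D_a=L_a+(2a+n-1)\partial_z+\partial_z^2 .
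$$
Here $L_a=a(a+n-1)+\Delta_Y$ acts on $E_j$ as multiplication by
\begin{equation}\label{La}
(a-\mu_j)(a+\mu_j+n-1).
\end{equation}
We will use two elementary facts.
\begin{itemize}
\item[(D1)] On polynomials with coefficients orthogonal to $\ker L_a$, the map $D_a$ is bijective and preserves the degree.
\item[(D2)] Let $a>0$. On polynomials with coefficients in $\ker L_a$, the map $D_a$ is surjective and lowers the degree by one. Its kernel consists of the constant polynomials.
\end{itemize}
Let $\cQ^b$ be the subspace of $\cP^b$ in which only terms with $l\le a-1$ appear.

\begin{lemma}\label{step}
Let $b\in(0,\infty)\setminus\Lambda$. If $f\in\cA^0$ and $Lf\in\cQ^b$, then $f\in\cP^b$. The resulting linear map from $\{(f,Lf)\}\subset\cA^0\times\cQ^b$ to $\cP^b$ is continuous.
\end{lemma}

\begin{proof}
By (D1) and (D2) there is a finite sum $f_1$ as in \eqref{exp}, depending linearly and continuously on $Lf$, such that $R=Lf-Lf_1\in\cA^b$. Lemma \ref{green} gives $f=f_1+\cG_bR+x^M\varphi$ with $\varphi=(f-f_1-\cG_bR)(1)\in C^\infty(Y)$. Finally, $x^M\varphi-\sum_{\mu_j<b}x^{\mu_j}\Pi_j\varphi$ belongs to $\cA^b$ and depends continuously on $\varphi$.
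\end{proof}

A map from an open subset of a complex Banach space to a Fr\'echet space is called holomorphic if it is continuous and holomorphic on complex lines. Such a map is locally Lipschitz for each continuous seminorm, and its directional derivatives are again holomorphic. On the right half-plane, $\beta$ denotes the principal branch of the $m$-th root.

\begin{theorem}[Expansion]\label{phg}
Let $\Omega$ be an open subset of $\C\times Z$, with variables $(t,v)$. Let $W:\Omega\to L^\infty$ be holomorphic with $\operatorname{Re}W\ge c>0$, and assume that
$$
\Delta W=\partial_t\beta(W)
$$
in the sense of distributions on $\B^\circ$ at each point of $\Omega$. Then $W$ and $\beta(W)$ are holomorphic with values in $\cP(\B)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Extend $x$ from $\{x\le1\}$ to a smooth positive function on $\B^\circ$. The metric $x^{-2}g$ has bounded geometry, and $x^2\Delta$ is uniformly elliptic for it, with all derivatives of the coefficients bounded. Let $\mathcal C^k$ be the H\"older space of order $k+\frac12$ for this metric. Interior elliptic regularity gives
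$$
\|f\|_{\mathcal C^1}\le C(\|f\|_\infty+\|x^2\Delta f\|_\infty),\qquad
\|f\|_{\mathcal C^{k+2}}\le C_k(\|f\|_\infty+\|x^2\Delta f\|_{\mathcal C^k})
$$
whenever the right hand sides are finite. In the Banach algebras $L^\infty$ and $\mathcal C^k$, the spectrum of a function is the closure of its (essential) range. So if $W$ is holomorphic with values in one of them, then so are $\beta(W)$ and $x^2\Delta W=x^2\partial_t\beta(W)$. By induction, $W$ and $\beta(W)$ are holomorphic with values in every $\mathcal C^k$, hence in $C^\infty(\B^\circ)$ and in $\cA^0$.

\emph{Step 2.} Suppose that $W$ is holomorphic with values in $\cP^b$. We claim the same for $\beta(W)$. The set of pairs $(a,l)$ with $a\in\Lambda$ and $l\le a$ is closed under addition, so $\cP^b$ is a Fr\'echet algebra. Write $W=W_{0,0}+V$. Then $V$ is holomorphic with values in $\cA^\varepsilon$ for small $\varepsilon>0$. For $N\varepsilon>b$, Taylor's formula reads
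$$
\beta(W)=\sum_{k<N}\frac{\beta^{(k)}(W_{0,0})}{k!}V^k+V^N\int_0^1\frac{(1-\xi)^{N-1}}{(N-1)!}\beta^{(N)}(W_{0,0}+\xi V)\,d\xi .
$$
The sum is holomorphic with values in $\cP^b$. The integral is holomorphic with values in $\cA^0$, as in Step 1, so the last term is holomorphic with values in $\cA^b$.

\emph{Step 3.} Put $\cP^0=\cA^0$, and suppose that $W$ is holomorphic with values in $\cP^b$. Let $b<b'<b+1$ with $b'\notin\Lambda$. Both $x^2$ and $xQ$ map $\cP^b$ continuously into $\cQ^{b'}$. For $xQ$ this follows by Taylor expansion of the coefficients in $x$: the constant term is annihilated, every other exponent increases by a positive integer, and no power of the logarithm increases. By \eqref{model} and the previous steps,
$$
LW=x^2\partial_t\beta(W)-xQW
$$
is holomorphic with values in $\cQ^{b'}$. Lemma \ref{step} shows that $W$ is holomorphic with values in $\cP^{b'}$. Starting from $b=0$, we reach every order.
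\end{proof}

For $f\in\cP(\B)$ write $f_{[a]}(z)=\sum_lf_{a,l}z^l$, and put $f_{[a]}=0$ if $a\notin\Lambda$. At a straight tip, a comparison of coefficients in Theorem \ref{phg} gives
\begin{equation}\label{rec}
D_aW_{[a]}=\partial_t\beta(W)_{[a-2]} .
\end{equation}

\section{Properties of the Weak Solutions}

The first two results are proved by De Giorgi iteration. We use the following fact, which is checked by induction. If $I_j\ge0$ and $I_{j+1}\le C_0B^jI_j^\kappa$ with $B,\kappa>1$, then
\begin{equation}\label{dg}
C_0I_0^{\kappa-1}\le B^{-1/(\kappa-1)}\quad\Longrightarrow\quad I_j\le B^{-j/(\kappa-1)}I_0\to0 .
\end{equation}

\begin{proposition}[Boundedness]\label{bound}
Let $p$ be as in Theorem \ref{T1}. There are $C,\sigma>0$ and $\kappa>1$ such that, for all $u_0\in L^p$ and $t>0$,
$$
\|u(t)\|_\infty\le C\|u_0\|_1+C\big(t^{-\kappa}\|u_0\|_p^{p(\kappa-1)}\big)^{1/\sigma}.
$$
\end{proposition}

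\begin{proof}
By truncation of $u_0$ and comparison with $\pm S(t)|u_0|$, we may assume that $u_0$ is bounded, nonnegative and nonzero. The condition on $p$ allows us to choose $\kappa$ as in (P1) with $\sigma=(p+m-1)\kappa-p>0$. Choose $\varepsilon>0$ so small that $\vartheta=(p+m-1-\varepsilon)/2$ satisfies $2\vartheta\kappa\ge p$. For $K\ge2\|u_0\|_1/\vol\B$ put $k_j=K(2-2^{-j})$ and $t_j=t(1-2^{-j})$.

Let $J_j\in C^1(\R)$ vanish on $(-\infty,k_j]$ and satisfy $J_j''(r)=K^\varepsilon r^{p-2-\varepsilon}$ for $r>k_j$. Then $0\le J_j(r)\le r^p/\varepsilon$ for $r\ge0$, and \eqref{energy} holds for $J_j$ with
$$
\Theta_j(w)=\vartheta^{-1}\sqrt{mK^\varepsilon}\,(u^\vartheta-k_j^\vartheta)_+ .
$$
Let $I_j=\int J_j(u(t_j))$. At some time $s\in(t_j,t_{j+1})$ we have $\|\nabla\Theta_j(w(s))\|_2^2\le2^{j+1}I_j/t$. By conservation of mass, $\Theta_j(w(s))$ vanishes on at least half of $\B$. On the set $\{u>k_{j+1}\}$ we have $u^\vartheta-k_j^\vartheta\ge c2^{-j}u^\vartheta$. Hence (P1) gives
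\begin{align*}
I_{j+1}\le\int J_{j+1}(u(s))&\le CK^{p-2\vartheta\kappa}\int_{\{u(s)>k_{j+1}\}}u(s)^{2\vartheta\kappa}\\
&\le CK^{p-2\vartheta\kappa}\big(8^jK^{-\varepsilon}I_j/t\big)^\kappa
=CK^{-\sigma}t^{-\kappa}8^{j\kappa}I_j^\kappa .
\end{align*}
Since $I_0\le C\|u_0\|_p^p$, \eqref{dg} applies if $K^\sigma\ge Ct^{-\kappa}\|u_0\|_p^{p(\kappa-1)}$ with $C$ large. Then $\int J_j(u(t))\le I_j\to0$, and so $u(t)\le2K$.
\end{proof}

\begin{proposition}[Uniform convergence]\label{unif}
For all $K,\eta>0$ there is a $T>0$ such that $\|u_0\|_\infty\le K$ implies $\|u(t)-\bar u\|_\infty\le2\eta$ for $t\ge T$.
\end{proposition}

\begin{proof}
Constants may depend on $K$ and $\eta$. By \eqref{energy}, $\int_0^\infty\|\nabla w\|_2^2\,dt\le C$. So for every $T_1>0$ there are a time $\tau\le T_1$ and a constant $c$ with $|c|\le K^m$ and $\|w(\tau)-c\|_2^2\le C/T_1$. Now $\beta$ is H\"older continuous on $[-K^m,K^m]$, and $\|u(\tau)-\bar u\|_1\le2\|u(\tau)-\beta(c)\|_1$. Given $\delta>0$, we can therefore fix $T_1$, independent of $u_0$, such that $\|u(\tau)-\bar u\|_1\le\delta$. By contractivity this bound persists for all later times.

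Let $\delta\le\frac\eta2\vol\B$, $k_j=\bar u+\eta(2-2^{-j})$ and $t_j=\tau+1-2^{-j}$. We use \eqref{energy} with
$$
\Theta_j(r)=(r-k_j^m)_+,\qquad J_j(r)=\int_{k_j}^r(\xi^m-k_j^m)_+\,d\xi,
$$
and put $I_j=\int J_j(u(t_j))$. As $J_j(u)\le C(u-k_j)_+$, we have $I_0\le C\delta$. Choose $s\in(t_j,t_{j+1})$ with $\|\nabla\Theta_j(w(s))\|_2^2\le2^{j+1}I_j$. The function $\Theta_j(w(s))$ vanishes on at least half of $\B$, and $k_{j+1}^m-k_j^m\ge C^{-1}2^{-j\max\{m,1\}}$. By (P1) and Chebyshev's inequality,
$$
I_{j+1}\le C\vol\{u(s)>k_{j+1}\}\le CB^jI_j^\kappa
$$
for some $B>1$. For small $\delta$, \eqref{dg} gives $u(t)\le\bar u+2\eta$ for all $t\ge T_1+1$. The lower bound follows by considering $-u$.
\end{proof}

For positive solutions, \eqref{pme} is equivalent to
\begin{equation}\label{weq}
w'=\alpha(w)\Delta w,\qquad\alpha(w)=1/\beta'(w)=mw^{(m-1)/m}.
\end{equation}

\begin{lemma}\label{strong}
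If $u_0$ is bounded and $u_0\ge c>0$, then $w\in\E_q(\tau,T)$ for all $0<\tau<T$.
\end{lemma}

\begin{proof}
We have $c\le u\le\|u_0\|_\infty$ and $u'=\operatorname{div}(\alpha(w)\nabla u)$. By (P2), $\alpha(w)$ belongs to $C((0,\infty);L^\infty)$. Let $\chi(t)$ be smooth with $\chi(\tau/2)=0$ and $\chi=1$ on $[\tau,\infty)$. By Proposition \ref{weak}(b), $f=\chi w\in\E_2(\tau/2,T)$ solves
$$
f'-\alpha(w)\Delta f=\chi'w,\qquad f(\tau/2)=0 .
$$
The right hand side is bounded, so by Lemma \ref{MR} this linear problem has a solution in $\E_q(\tau/2,T)\subset\E_2(\tau/2,T)$. The same lemma with $r=2$ shows that it equals $f$.
\end{proof}

\begin{theorem}[Analytic dependence]\label{ana}
Let $w\in\E_q(0,T)$ be a real solution of \eqref{weq} with $w\ge c>0$, and let $0<t_0<T$. There are a ball $\Omega$ around $(t_0,w(0))$ in $\C\times Z$ and a map $W$ satisfying the assumptions of Theorem \ref{phg}, such that
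\begin{equation}\label{Wreal}
\beta(W(t,v))=S(t)\beta(v)\quad\text{for all real }(t,v)\in\Omega .
\end{equation}
\end{theorem}

\begin{proof}
We rescale time as in \cite{An}. Since $\E_q(0,T)\hookrightarrow C([0,T];L^\infty)$, the map
$$
\Phi(\lambda,v,f)=(f'-\lambda\alpha(f)\Delta f,\ f(0)-v)\in L^q(0,T;L^q)\times Z
$$
is holomorphic near $(1,w(0),w)$ in $\C\times Z\times\E_q(0,T)$. It vanishes at this point, and its derivative in $f$ there is
$$
f\mapsto\big(f'-\alpha(w)\Delta f-\alpha'(w)(\Delta w)f,\ f(0)\big).
$$
We check that this is an isomorphism. Let $I\subset[0,T]$ be an interval and let $f\in\E_q(I)$ vanish at its left endpoint. Extending $f'-\alpha(w)\Delta f$ by zero and applying Lemma \ref{MR} on $[0,T]$, we obtain
$$
\|\alpha'(w)(\Delta w)f\|_{L^q(I;L^q)}\le C\|\Delta w\|_{L^q(I;L^q)}\|f'-\alpha(w)\Delta f\|_{L^q(I;L^q)}
$$
with $C$ independent of $I$. Divide $[0,T]$ into finitely many intervals on which $C\|\Delta w\|_{L^q(I;L^q)}\le1/2$. On each of them in turn, a Neumann series solves the linearized problem uniquely.

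The implicit function theorem now gives a holomorphic solution $f(\lambda,v)$ of $\Phi=0$ with $\operatorname{Re}f\ge c/2$. For real $(\lambda,v)$ it is real, by local uniqueness. Then $t\mapsto\beta(f(\lambda,v)(t/\lambda))$ is a weak solution of the PME, and so equals $S(t)\beta(v)$. Define
$$
W(t,v)=f(t/t_0,v)(t_0).
$$
This map is holomorphic with values in $L^\infty$ and satisfies \eqref{Wreal}. The equation $\Delta W=\partial_t\beta(W)$ holds at the real points of $\Omega$, and hence on $\Omega$ by the identity theorem.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsubsection*{Positivity}
By Propositions \ref{bound} and \ref{unif}, $u(t)$ is bounded for $t>0$ and tends to $\bar u$ uniformly. Thus $T_*<\infty$. Comparison with constants shows that $\operatorname{ess\,inf}u(t)$ is nondecreasing. So it is positive for all $t>T_*$, and $T_*=0$ if $\operatorname{ess\,inf}u_0>0$.

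Now let $u_0\ge0$. If $m=1$, then $T_*=0$ by the Harnack inequality. If $m<1$, we argue as in \cite{BC}. By \eqref{scale} and comparison, $\lambda u(\lambda^{m-1}t)\ge u(t)$ for $\lambda\ge1$. For fixed $t>T_*$ the times $\lambda^{m-1}t$ fill $(0,t]$, so again $T_*=0$. If $m>1$ and $\bar u=1$, then Proposition \ref{bound} with $p=1$ bounds $\|u(1)\|_\infty$ independently of $u_0$, and Proposition \ref{unif} gives $T_*\le C$. The general case follows from \eqref{scale} with $\lambda=1/\bar u$. This proves (a).

\subsubsection*{Analyticity and asymptotics}
Let $t_0>T_*$. By Lemma \ref{strong}, $w$ is a strictly positive solution of \eqref{weq} in $\E_q(\tau,t_0+1)$ for $T_*<\tau<t_0$. We apply Theorem \ref{ana} with initial time $\tau$, and then Theorem \ref{phg}. This extends $u$ and $w$ holomorphically, with values in $\cP(\B)$, to a disc around $t_0$. The extensions agree on overlapping discs, which proves (b).

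\subsubsection*{Long time behavior}
Put $\bar w=\bar u^m$ and $\varrho(t)=\|w(t)-\bar w\|_Z$. This function is continuous for $t>T_*$. For large $t$, Poincar\'e's inequality gives
\begin{equation}\label{L2}
\frac12\frac d{dt}\|u-\bar u\|_2^2=-\int mu^{m-1}|\nabla u|^2\le-\big(\omega-C\|u-\bar u\|_\infty\big)\|u-\bar u\|_2^2 .
\end{equation}
On $[t-1,t]$ let $f=\chi(w-\bar w)$, where $\chi(s)=s-t+1$. Then $f(t-1)=0$ and
$$
f'-\alpha(\bar w)\Delta f=(\alpha(w)-\alpha(\bar w))\Delta f+w-\bar w .
$$
We apply Lemma \ref{MR} with the constant coefficient $\alpha(\bar w)$. For large $t$ the first term on the right can be absorbed, since $w\to\bar w$ uniformly. Interpolating $L^q$ between $L^2$ and $L^\infty$, we obtain
$$
\varrho(t)\le C\sup_{[t-1,t]}\|w-\bar w\|_q\le\frac12e^{-\omega}\sup_{[t-1,t]}\varrho+C'\sup_{[t-1,t]}\|u-\bar u\|_2 .
$$
Let $0<\omega'\le\omega$. Multiplying by $e^{\omega't}$ and taking suprema over bounded intervals, we see that $\|u-\bar u\|_2=O(e^{-\omega't})$ implies $\varrho=O(e^{-\omega't})$. By \eqref{L2} this applies with $\omega'=\omega/2$. Hence $\|u-\bar u\|_\infty$ is integrable near $t=\infty$, and a second use of \eqref{L2} allows $\omega'=\omega$.

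Finally, let $W$ be the map of Theorem \ref{ana} for the constant solution $\bar w$ and $t_0=1$, and let $U=\beta(W)$. For large $t$, \eqref{Wreal} gives
$$
\partial_t^k(u(t)-\bar u)=(\partial_t^kU)(1,w(t-1))-(\partial_t^kU)(1,\bar w).
$$
By Theorem \ref{phg}, $\partial_t^kU$ is Lipschitz near $(1,\bar w)$ for the seminorm $|\cdot|$. The right hand side is therefore $O(\varrho(t-1))$, and (c) follows. \qed

\section{Convergence of the Expansion}

Let $V_a=\bigoplus_{\mu_j\le a}E_j$. We prove Theorem \ref{T2} for every straight tip that satisfies
\begin{equation}\label{S}
\inf_j(\mu_{j+1}-\mu_j)>0\qquad\text{and}\qquad V_aV_{a'}\subset V_{a+a'}\quad\text{for all }a,a'\ge0 .
\end{equation}
For $n=1$ this is clear, since $\mu_j=j\mu_1$ and $E_j$ is spanned by $e^{\pm ij\theta}$. Suppose that $n\ge2$ and that $Y$ has constant curvature $K\ge1$. An eigenfunction on $Y$ lifts to a spherical harmonic of some degree $\ell$, and its exponent \eqref{mu} is
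$$
\mu(\ell)=-\frac{n-1}2+\sqrt{K\Big(\ell+\frac{n-1}2\Big)^2-(K-1)\Big(\frac{n-1}2\Big)^2}.
$$
On $[0,\infty)$ this function is concave, vanishes at $0$ and has slope at least $\sqrt K$. In particular it is increasing and subadditive. A product of spherical harmonics of degrees $\ell$ and $\ell'$ is a sum of harmonics of degree at most $\ell+\ell'$. Hence \eqref{S} holds.

\begin{lemma}\label{nolog}
Under \eqref{S}, the polynomials $w_{[a]}$ and $u_{[a]}$ are constant in $z$ and belong to $V_a$. Moreover,
\begin{equation}\label{div}
\|L_a^{-1}\varphi\|\le\frac{\|\varphi\|}{2a},\qquad\varphi\in V_{a-2},\quad a\ge2,
\end{equation}
where $L_a^{-1}$ is the inverse of $L_a$ on $V_{a-2}$.
\end{lemma}

\begin{proof}
The estimate follows from \eqref{La}. The claim on $w_{[a]}$ is clear for $a=0$. Assume it for all exponents less than $a\in\Lambda$. By Taylor's formula for $\beta$ and \eqref{S}, it then holds for the coefficients of $u$ with these exponents. So the right hand side of \eqref{rec} is a constant polynomial with values in $V_{a-2}$. By (D1) and (D2),
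$$
w_{[a]}\in L_a^{-1}\partial_tu_{[a-2]}+\ker L_a\subset V_a,
$$
where the first term is absent if $a<2$.
\end{proof}

At order $a$, a time derivative will cost a factor proportional to $a$. This loss is compensated by \eqref{div} for the coefficients, and by Lemma \ref{green} for the remainders. We therefore estimate both together.

Fix $s>n/2$ and scale the norm of $H^s(Y)$ so that it is submultiplicative; it then dominates the supremum norm. For $f\in\bigcap_b\cP^b$ without logarithmic terms and $k\in\N_0$ put
\begin{gather*}
f^{(k)}=\sum_{\frac k2\le a<\frac{k+1}2}x^af_{[a]},\qquad R_kf=f-\sum_{i<k}f^{(i)},\\
\pi_k(f)=\sum_{\frac k2\le a<\frac{k+1}2}\|f_{[a]}\|+\|R_kf\|_{(k/2)},
\end{gather*}
and let $R_kf=f$ for $k<0$. If $f$ also depends holomorphically on $t$ in a neighborhood of the closed unit disc, we define the finite quantities
$$
N_k(f)=\sup_{|t|<1}(1-|t|)^k\pi_k(f(t)),\qquad\Sigma_N(f)=\sum_{k=0}^N\rho^kN_k(f).
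$$
The number $\rho\in(0,\frac12]$ will be chosen later.

\begin{lemma}\label{norms}
For such functions the following holds.

{\rm (a)} $\Sigma_N(f\tilde f)\le2\Sigma_N(f)\Sigma_N(\tilde f)$.

{\rm (b)} For $c>0$ there is a constant $C_1$, independent of $N$ and $\rho$, such that $\Sigma_N(f)\le c/4$ implies $\Sigma_N(\beta(c+f)-\beta(c))\le C_1\Sigma_N(f)$.

{\rm (c)} $(1-|t|)^{k+1}\pi_k(\partial_tf(t))\le e(k+2)N_k(f)$ for $|t|<1$.
\end{lemma}

\begin{proof}
(a) We have
$$
f\tilde f=\sum_{i+j<k}f^{(i)}\tilde f^{(j)}+\sum_{i<k}f^{(i)}R_{k-i}\tilde f+(R_kf)\tilde f .
$$
The exponents in $f^{(i)}\tilde f^{(j)}$ lie in $[\frac{i+j}2,\frac{i+j+2}2)$. So $R_k(f\tilde f)$ consists of the last two terms and of some of the terms with $i+j=k-1$, while $(f\tilde f)^{(k)}$ only involves $i+j\in\{k-1,k\}$. Therefore
$$
\pi_k(f\tilde f)\le\sum_{i+j=k}\pi_i(f)\pi_j(\tilde f)+2\sum_{i+j=k-1}\pi_i(f)\pi_j(\tilde f).
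$$
Since $1-|t|\le1$, the same inequality holds for the $N_k$. Summation gives (a), with the constant $1+2\rho\le2$.

(b) The series $\beta(c+\xi)-\beta(c)=\sum_{i\ge1}\beta_i\xi^i$ converges with all derivatives on $|\xi|\le c/2$, and $|f|\le c/4$. By the Taylor formula in the proof of Theorem \ref{phg}, $\sum\beta_if(t)^i$ converges in every $\cP^b$ for $|t|<1$. Thus (a) gives the claim with $C_1=\sum|\beta_i|(c/2)^{i-1}$.

(c) Apply Cauchy's estimate on the circle of radius $(1-|t|)/(k+2)$ around $t$, and note that $(1+\frac1{k+1})^k\le e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $c=w_{0,0}(t_0)>0$. For small $r>0$ put
$$
f(t,x,y)=w(t_0+r^2t,rx,y)-c,\qquad G=\beta(c+f)-\beta(c),\qquad F=\partial_tG .
$$
These functions are holomorphic near $|t|\le1$ and satisfy $Lf=x^2F$. By Theorem \ref{T1}(b), $N_0(f)\to0$ as $r\to0$. We fix $r$ so that $N_0(f)\le c/8$.

\emph{Step 1.} We claim that for $k\ge1$ and $|t|<1$,
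\begin{equation}\label{key}
\pi_k(f)\le C\pi_{k-1}(f)+\frac Ck\,A_k,\qquad A_k=\sum_{j=\max\{k-4,0\}}^{k-1}\pi_j(F),
\end{equation}
where $C$ depends only on the gap in \eqref{S}. By \eqref{rec},
$$
LR_kf=x^2R_{k-4}F=\sum_{\frac k2\le a<\frac{k+3}2}x^aF_{[a-2]}+x^2R_{k-1}F .
$$
By \eqref{S} there is a $b\in[\frac{k+1}2,\frac{k+3}2]$ whose distance from the $\mu_j$ is bounded below independently of $k$. Put
$$
P=\sum_{\frac k2\le a<\frac{k+3}2}x^aL_a^{-1}F_{[a-2]},\qquad v=\cG_b(x^2R_{k-1}F).
$$
Lemmas \ref{nolog} and \ref{green} give
$$
\sum_a\|P_{[a]}\|+\|v\|_{(b)}\le\frac CkA_k .
$$
Since $L(R_kf-P-v)=0$, we have
\begin{equation}\label{rep}
R_kf=P+v+x^M\varphi,\qquad\varphi=(R_kf-P-v)|_{x=1}.
\end{equation}
From $R_kf=R_{k-1}f-f^{(k-1)}$ we get $\|\varphi\|\le\pi_{k-1}(f)+CA_k/k$.

The functions $R_kf$, $P$ and $v$ are $O(x^{k/2})$. Hence $\Pi_j\varphi=0$ for $\mu_j<k/2$, and so $\|x^M\varphi\|_{(k/2)}\le\|\varphi\|$. This bounds $\|R_kf\|_{(k/2)}$ by the right hand side of \eqref{key}. For $\frac k2\le a<\frac{k+1}2\le b$, a comparison of coefficients in \eqref{rep} gives $f_{[a]}=P_{[a]}+\Pi_j\varphi$ if $a=\mu_j$, and $f_{[a]}=P_{[a]}$ otherwise. By \eqref{S} the number of $\mu_j$ in this interval is bounded. This proves \eqref{key}.

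\emph{Step 2.} Multiply \eqref{key} by $(1-|t|)^k$. For $j\le k-1$, Lemma \ref{norms}(c) gives $(1-|t|)^k\pi_j(F)\le e(k+1)N_j(G)$. Consequently
$$
N_k(f)\le C_2N_{k-1}(f)+C_2\sum_{j=\max\{k-4,0\}}^{k-1}N_j(G)
$$
with $C_2$ independent of $k$. If $\Sigma_{N-1}(f)\le c/4$, then summation and Lemma \ref{norms}(b) yield
$$
\Sigma_N(f)\le\frac c8+\rho\,C_2(1+4C_1)\frac c4 .
$$
Choose $\rho$ with $\rho\,C_2(1+4C_1)\le1/2$. By induction, $\Sigma_N(f)\le c/4$ and $\Sigma_N(G)\le C_1c/4$ for all $N$.

In particular, $\pi_k(G(t))\le C(2/\rho)^k$ for $|t|\le1/2$. For $x\le\rho^2/16$ it follows that
$$
\sum_{\frac k2\le a<\frac{k+1}2}x^a\|G_{[a]}(t)\|+\|R_kG(t,x)\|\le C2^{-k}.
$$
So the expansion of $G$ converges absolutely and uniformly, and its sum is $G$. This is the first assertion, with $\delta=r^2/2$ and $x_0=r\rho^2/16$.

\emph{Step 3.} Let $n=1$, and let $V_a'\subset V_a$ be spanned by the functions $e^{i(j-k)\theta}$ with $(j+k)\mu_1+2l=a$ and $j,k,l\in\N_0$. Then $V_a'V_{a'}'\subset V_{a+a'}'$ and $L_a^{-1}V_{a-2}'+\ker L_a\subset V_a'$. The proof of Lemma \ref{nolog} therefore shows that $u_{[a]}\in V_a'$. Each Fourier component of $x^au_{[a]}$ can thus be written as $c_{jkl}(t)\zeta^j\bar\zeta^kx^{2l}$. We choose one triple $(j,k,l)$ for each component; different components give different triples. By Step 2, $c_{jkl}$ is holomorphic for $|t-t_0|<\delta$ and bounded by $Cx_0^{-(j+k)\mu_1-2l}$. Hence $\sum c_{jkl}(t)z_1^jz_2^kz_3^l$ is holomorphic near $(t_0,0,0,0)$ in $\C^4$.
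\end{proof}

\section{Sharpness and Logarithmic Terms}

\begin{lemma}\label{res}
For every $n\ge2$ there is a closed connected Riemannian $n$-manifold $Y$ such that $E_1$ is spanned by one real function $\varphi$ and, for some $l$,
$$
\mu_l=2\mu_1+2\qquad\text{and}\qquad\Pi_l(\varphi^2)\ne0 .
$$
\end{lemma}

\begin{proof}
There are closed hyperbolic surfaces of genus two whose first positive eigenvalue is less than $1/16$, see \cite{Bu}. The next eigenvalue, counted with multiplicity, exceeds $1/4$ by \cite{OR}. Take such a surface and, if $n>2$, multiply it by a flat $(n-2)$-torus whose first positive eigenvalue exceeds $1/4$. Then $\lambda_1$ is simple and $\lambda_l/\lambda_1>4$ for all $l\ge2$.

If $\varphi^2$ belonged to $E_0\oplus E_1$, then $\varphi$ would take at most two values, which is impossible. So $\Pi_l(\varphi^2)\ne0$ for some $l\ge2$. Now multiply the metric by $\tau^{-2}$. This keeps the eigenspaces and multiplies the eigenvalues by $\tau^2$. By \eqref{mu}, $\mu_l-2\mu_1$ tends to $0$ as $\tau\to0$ and to $\infty$ as $\tau\to\infty$. It therefore takes the value $2$.
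\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\psi$ be a real eigenfunction on $\B$ with $-\Delta\psi=\nu\psi$ and $\nu>0$. It is bounded by \eqref{ultra}, so $\psi\in X_q\subset Z$. Let $W$ be the map of Theorem \ref{ana} for the constant solution $1$ and $t_0=1$. For $(t,\varepsilon)$ near $(1,0)$, Theorem \ref{phg} gives an expansion in $\cP(\B)$,
$$
W(t,1+\varepsilon\psi)=1+\varepsilon W_1(t)+\varepsilon^2W_2(t)+O(\varepsilon^3).
$$
Differentiating the equation $\Phi=0$ with respect to $\varepsilon$ shows that $W_1=e^{-m\nu t}\psi$. In particular, $\psi\in\cP(\B)$. By Theorem \ref{T1}(b), a term occurs as soon as its coefficient is nonzero at $t=1$ for some small real $\varepsilon$. It thus suffices to find the term in $W_1(1)$ or in $W_2(1)$.

At a straight tip, $\Pi_j\psi$ is a bounded solution of the Bessel type equation $Lf=-\nu x^2f$ on $(0,1]$. Hence
\begin{equation}\label{bessel}
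\Pi_j\psi=x^{\mu_j}\Big(1-\frac{\nu x^2}{2(2\mu_j+n+1)}+\ldots\Big)\psi_j,\qquad\psi_j\in E_j,
\end{equation}
with a power series in $x^2$. For any given $j$ we can choose $\psi$ so that $\psi_j\ne0$. Indeed, take $0\ne\phi\in E_j$ and $0\ne\chi\in C_c^\infty(0,1)$ with $\int\chi x^n\,dx=0$. The function $\chi(x)\phi(y)$ has mean zero, so it is not orthogonal to all nonconstant eigenfunctions. This proves (a); the term $x^2$ comes from $j=0$.

For (b) let $Y$, $\varphi$ and $l$ be as in Lemma \ref{res}, and choose $\psi$ with $\psi_1=\varphi$. The terms of order $\varepsilon^2$ in $LW=x^2\partial_t\beta(W)$ give
\begin{equation}\label{second}
LW_2=\frac{x^2}m\,\partial_tW_2+\frac{(m-1)\nu}m\,e^{-2m\nu t}x^2\psi^2 .
\end{equation}
We compute the leading term of $\Pi_l(\psi^2)$ from \eqref{bessel}. A product with one factor in $E_0$ contributes only if the other factor lies in $E_l$, and then its order is at least $\mu_l>2\mu_1$. All other products have order at least $2\mu_1$, with equality only for $(x^{\mu_1}\varphi)^2$. So the leading term is $x^{2\mu_1}\Pi_l(\varphi^2)$.

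Apply $\Pi_l$ to \eqref{second} and compare coefficients. By (D1) and induction, $\Pi_l(W_2)_{[a]}=0$ for all $a<\mu_l$ and all $t$ near $1$. For $a=\mu_l=2\mu_1+2$ we then obtain
$$
\big((2\mu_l+n-1)\partial_z+\partial_z^2\big)\Pi_l(W_2)_{[\mu_l]}=\frac{(m-1)\nu}m\,e^{-2m\nu t}\,\Pi_l(\varphi^2).
$$
The coefficient of $x^{\mu_l}\log x$ in $\Pi_lW_2$ is therefore
$$
\frac{(m-1)\nu\,e^{-2m\nu t}}{m(2\mu_l+n-1)}\,\Pi_l(\varphi^2),
$$
which is nonzero for $m\ne1$.
\end{proof}

\begin{remark}
The expansion of $u$ then contains logarithms as well, since otherwise that of $w=u^m$ would contain none. For $m=1$, on the other hand, \eqref{rec} decouples along the spaces $E_j$ and gives $\Pi_jw_{[a]}=0$ for $a<\mu_j$. By (D1) and (D2), solutions of the heat equation have no logarithmic terms at any straight tip.
\end{remark}

\end{document}
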